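\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fH}{\mathfrak{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Reflection groups and the zeros of Faber polynomials in Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Faber polynomials of a real Hauptmodul have a bounded number of non-real zeros if and only if its group is the rotation subgroup of a hyperbolic reflection group containing $\tau\mapsto-\bar\tau$. In all other cases, a positive proportion of the zeros are non-real. For reflection groups, we show that in large degree all zeros are real, apart from at most one pair for each cusp that satisfies an explicit resonance and sign condition. This explains, in large degree, the numerical observations of Bannai, Kojima and Miezaki, and proves a conjecture of Shigezumi. Examples show that neither the exceptional pairs nor the restriction to large degree can be removed.
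\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Any series $f=q^{-1}+O(1)$ determines a sequence of monic polynomials $F_n$, its Faber polynomials, by the condition $F_n(f)=q^{-n}+O(q)$. They enter Monstrous Moonshine through the replication formulas of Conway and Norton \cite{CN79}: if $f$ is the McKay-Thompson series $T_g$ of an element $g$ of the Monster, then
\[ F_n(T_g(\tau))=\sum_{\substack{ad=n\\ 0\le b<d}}T_{g^a}\left(\frac{a\tau+b}{d}\right). \]
In this paper, we study the zeros of $F_n$ when $f$ is a Hauptmodul with real coefficients.

For the modular $J$-function, Asai, Kaneko and Ninomiya \cite{AKN97} showed that all zeros are real and simple, and come from the circular arc at the bottom of the standard fundamental domain. Bannai, Kojima and Miezaki \cite{BKM08} proved that the zeros are also real for the class 2A, and computed them for $n\le 50$ for all McKay-Thompson series and many non-monstrous replicable functions. They found only real zeros for roughly one function in eight, which raises the following problem.
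\vspace{2ex}

\noindent\textbf{Problem:} For which Hauptmoduln are the zeros of the Faber polynomials real?
\vspace{2ex}

Further computations in low level led Shigezumi \cite{S08} to a conjecture, which we state in the following form.

\begin{conj}
Suppose a Hauptmodul $f$ is real on the boundary of the Ford fundamental domain of its group. Then the zeros of $F_n(f)$ in that domain lie on its lower boundary, with a number of exceptions that is bounded independently of $n$.
\end{conj}

The results on these questions that we know of treat one group at a time. They rest on the method of Rankin and Swinnerton-Dyer \cite{RSD70}, in which one approximates a modular form by a cosine along an arc and counts sign changes. Duke and Jenkins \cite{DJ08} adapted it to weakly holomorphic forms of level one, and it has since been applied to Fricke groups of level at most 7 (see \cite{K21}). For $\Gamma_0(N)$ with $N=2,3,4$, where the lower boundary runs into a cusp, the papers \cite{GJ13} and \cite{HJ14} locate a positive proportion of the zeros. A general theorem is available for the related case of Eisenstein series: Hahn \cite{H07} showed that for a large class of genus zero groups, the Hauptmodul is real at all but boundedly many of their zeros.

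We treat all genus zero groups at once, with no arithmetic hypothesis. Call $f$ \emph{reflective} if its finite values at elliptic points and cusps are all real. This happens exactly when the group of $f$, together with $\tau\mapsto-\bar\tau$, is the reflection group of a polygon $P$ lying over the interval $[0,1/2]$. Our results are the following:

\begin{enumerate}
\item If $f$ is not reflective, then for large $n$ a positive proportion of the zeros of $F_n$ are non-real (Theorem \ref{thm:converse}).
\item If $f$ is reflective and $P$ has no cusp in the open interval $(0,1/2)$, then for large $n$ all zeros of $F_n$ are real and simple (Theorem \ref{thm:main}).
\item If $f$ is reflective, then for large $n$ each cusp of $P$ in $(0,1/2)$ accounts for at most two non-real zeros, and for none unless an explicit condition on $n$ holds (Theorem \ref{thm:main}). The Conjecture is true (Corollary \ref{cor:equivalence}).
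\end{enumerate}

As a sample application, let $p$ be one of the fifteen primes dividing the order of the Monster. Then the Faber polynomials for $\Gamma_0(p)^+$ have only real zeros in large degree if and only if $p\in\{2,3,5,7,13\}$.

We should say what is not proved here. Our statements hold beyond a degree that depends on the group, and we do not compute that degree. In particular, we do not close the gap between it and the range $n\le50$ for individual classes of the Monster. Some restriction of this kind is necessary in a general theorem, since Proposition \ref{prop:no-uniform} shows that no single bound works for all groups, even those with one cusp.

The main difficulty is at the vertices of $P$, where the cosine approximation fails. We replace the cosine by the real part of a sum over the stabilizer of the vertex, and show that this sum has no zeros in the relevant part of $P$. We can then follow its argument around the vertex, through a region where a single term dominates. At an elliptic vertex, the absence of zeros comes from P\'olya's theorem on Mittag-Leffler functions. At a cusp, the number of comparable terms grows with $n$, and it comes from the Jacobi triple product.

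\section{Hauptmoduln and reflection groups} \label{sec:reflection}

We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Throughout, $\Gamma<PSL_2(\bR)$ is a discrete group of finite covolume and genus zero, whose stabilizer $\Gamma_\infty$ of $\infty$ is generated by $\tau\mapsto\tau+1$. We let $f=q^{-1}+O(1)$ be a Hauptmodul for $\Gamma$, and we assume that its coefficients are real. We set $f_n=F_n\circ f$. Implied constants, and positive constants written $c$ and $C$, do not depend on $n$.

Let $\iota(\tau)=-\bar\tau$. Then $f\circ\iota=\bar f$. Since $\Gamma$ is the full invariance group of $f$, it has index 2 in $W=\langle\Gamma,\iota\rangle$. The stabilizer $W_\infty$ is generated by the reflections in the lines $\Re\tau=0$ and $\Re\tau=1/2$.

\begin{defn}
The \emph{special values} of $f$ are its values at elliptic points and at cusps inequivalent to $\infty$. We say that $f$ is \emph{reflective} if all of its special values are real.
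\end{defn}

We call $\Im\tau$ the height of $\tau$. The open Ford region
\[ \cF=\{\tau\in\fH : \Im\gamma\tau<\Im\tau\text{ for all }\gamma\in\Gamma\setminus\Gamma_\infty\} \]
is the part of the upper half-plane $\fH$ above a locally finite family of semicircles. Its closure in $\fH$ consists of the points that have maximal height in their orbits. Thus $f$ maps the simply connected domain $(\cF/\bZ)\cup\{\infty\}$ conformally onto the complement of a connected compact set $K\subset\bC$. This set is the union of $f(\partial\cF)$ and the finite cusp values. It has area zero, and it contains all special values, because no elliptic point lies in $\cF$. Since $K$ has no isolated points, $f(\partial\cF)$ is dense in $K$.

The following lemma is close to Lakeland's description of Dirichlet-Ford domains \cite{L12}. We include a proof.

\begin{lem} \label{lem:polygon}
The following are equivalent:
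\begin{enumerate}
\item $f$ is reflective.
\item $W$ is generated by reflections.
\item $f$ is real on $\partial\cF$.
\end{enumerate}
When they hold, $W$ has a fundamental polygon $P$ bounded by the lines $\Re\tau=0$, $\Re\tau=1/2$ and finitely many circular arcs, and $f$ maps its interior conformally onto the lower half-plane. Moreover:
\begin{enumerate}
\item[(a)] If $\tau\in P$ and $w\in W$, then $\Im w\tau\le\Im\tau$, with equality only if $w\tau\in W_\infty\tau$.
\item[(b)] If $x_0\in\bR$ is an ideal vertex of $P$, then there is $\kappa\in(0,1)$ with the following property. For any horoball $D$ at $x_0$ and any $w\in W$ with $wx_0\notin\pm x_0+\bZ$, the Euclidean diameter of $wD$ is at most $\kappa$ times that of $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (1). Then $f$ is an unramified Galois covering over each half-plane, so $W$ permutes the components of $f^{-1}(\bC\setminus\bR)$ simply transitively. The value $f(\tau)$ is real if and only if $\tau$ is fixed by an element of $W\setminus\Gamma$, and such an element is a reflection. The components are therefore the chambers of the subgroup generated by the reflections in $W$. This subgroup is transitive on its chambers, so it equals $W$, and we have (2). We take $P$ to be the closed chamber containing the points of large height with $0<\Re\tau<1/2$.

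For (a), we use induction on the length of $w$. Write $w=sw'$, where $s$ is the reflection in a side of $P$ and $w'$ is shorter than $w$. Then $w'P$ and $P$ lie on the same side of the mirror of $s$. If the mirror is vertical, then $s\in W_\infty$. Otherwise, $w'\tau$ lies on or outside a semicircle, and $s$ either fixes it or strictly lowers it. This proves (a). The same induction shows that $wD$ is strictly smaller than $D$ unless $wx_0\in W_\infty x_0$. The ratio of the diameters is independent of $D$, and for small $D$ the distinct horoballs $wD$ are disjoint. Hence only finitely many of them modulo $\bZ$ have ratio greater than $1/2$, and (b) follows.

By (a), $\partial\cF$ is the union of the $W_\infty$-translates of the circular sides of $P$, so (1) implies (3). Condition (3) gives $K\subset\bR$, hence (1). Finally, (2) implies (1), because every elliptic point or cusp of a reflection group lies on the closure of a mirror.
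\end{proof}

\begin{defn}
Let $f$ be reflective. The \emph{floor} of $P$ is the union of its circular sides, together with their ideal endpoints. A vertex on the floor is \emph{inner} if its real part lies in $(0,1/2)$, and \emph{outer} otherwise.
\end{defn}

The floor is the graph of a continuous function on $[0,1/2]$. As we traverse it from left to right, $f$ decreases strictly through the interval $K$.

\section{A uniform approximation} \label{sec:approximation}

We approximate $f_n$ by a finite Poincar\'e sum. Formulas of this type for $\Gamma_0(N)$ appear in \cite{BKLOR18}. We need an error term that is uniform in $\tau$, including near the cusps. We use the following count, from Lemma 2.10 of \cite{I02}: uniformly in $\tau\in\fH$,
\begin{equation} \label{eq:count}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma : \Im\gamma\tau\ge1/n\}=O(n).
\end{equation}

\begin{prop} \label{prop:approximation}
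Uniformly for $\tau\in\fH$, we have
\[ f_n(\tau)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ \Im\gamma\tau\ge1/n}}e(-n\gamma\tau)+O(n^2). \]
\end{prop}
\begin{proof}
Fix a smooth function $\chi:\bR\to[0,1]$ that vanishes on $(-\infty,1]$ and equals 1 on $[2,\infty)$, and put
\[ D(\tau)=f_n(\tau)-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(n\Im\gamma\tau)\,e(-n\gamma\tau). \]
Terms with $\Im\gamma\tau\le2/n$ are bounded, so by \eqref{eq:count} it suffices to show that $D=O(n^2)$.

The function $D$ is $\Gamma$-invariant, so we may regard it as a function of $w=f(\tau)$. If $\tau$ has large height $Y$ in the standard coordinate at some cusp, then all $\gamma\tau$ have height $O(1/Y)$, except for the one coset of height $Y$ when the cusp is $\infty$. Thus $D$ is holomorphic where $|w|>e^{Cn}$, and within distance $e^{-Cn}$ of each finite cusp value. It is continuous on the Riemann sphere, and $D(\infty)=0$ because $f_n-q^{-n}=O(q)$.

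Only terms with $1/n\le\Im\gamma\tau\le2/n$ contribute to $\bar\partial D$, and each contributes $O(1)$ to the invariant quantity $\Im\tau\,|\partial D/\partial\bar\tau|$. Therefore $|\partial D/\partial\bar w|\le Cn\,\nu(w)$, where $\nu=1/(\Im\tau\,|f'(\tau)|)$. The Cauchy-Pompeiu formula gives
\[ |D(z)|\le Cn\int_{\operatorname{supp}\bar\partial D}\frac{\nu(w)}{|w-z|}\,dA(w). \]
The density $\nu$ is continuous away from the special values. It is $O(|w-z_0|^{-1+1/m})$ near an elliptic value $z_0$ of order $m$, it is $O(|w-z_0|^{-1})$ near a cusp value $z_0$, and it is $O(|w|^{-1})$ near $\infty$. The part of the integral away from the cusps is therefore bounded uniformly in $z$. By scaling, the integral of $|w|^{-1}|w-z|^{-1}$ over an annulus $r\le|w|\le2r$ is bounded independently of $r$ and $z$. The support of $\bar\partial D$ meets $O(n)$ dyadic annuli around each cusp, so the whole integral is $O(n)$.
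\end{proof}

This is already enough to settle the non-reflective case. The argument is the usual potential-theoretic one. The study of limit points of zeros of Faber polynomials by dominant preimages goes back to Ullman \cite{U60}.

\begin{thm} \label{thm:converse}
If $f$ is not reflective, then there is $c>0$ such that $F_n$ has at least $cn$ non-real zeros for all large $n$.
\end{thm}
\begin{proof}
For $z\in f(\fH)$, let $Y(z)$ be the greatest height of a point of $f^{-1}(z)$. This is a continuous function. By Proposition \ref{prop:approximation}, $f_n(\tau)/e(-n\tau)\to1$ for each $\tau\in\cF$, and the convergence is uniform at large height. Hence the zeros of all $F_n$ lie in one disc, and $\frac1n\log|F_n|\to2\pi Y$ off $K$.

Let $\mu$ be a weak limit of a subsequence of the normalized zero counting measures. Logarithmic potentials converge locally in $L^1$ along this subsequence, so $\int\log|z-w|\,d\mu(w)=2\pi Y(z)$ almost everywhere. This determines $\mu$, so the whole sequence converges to $\mu$.

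By Lemma \ref{lem:polygon}, there is $\tau_0\in\partial\cF$ such that $f(\tau_0)$ is not real. Suppose $f(\tau_0)$ is outside the support of $\mu$. Then $Y(f(\tau))-\Im\tau$ is harmonic near $\tau_0$. It is non-negative and vanishes at $\tau_0$, so it vanishes on a neighborhood of $\tau_0$. This is false at the points just below $\partial\cF$. We conclude that $\mu(\bC\setminus\bR)>0$.
\end{proof}

\section{Sides and elliptic vertices} \label{sec:elliptic}

In this section and the next, $f$ is reflective. For $0\le j\le n$, let $\tau_j$ be the point of the floor with real part $j/2n$.

\begin{defn}
A \emph{witness} for the index $j$ is a point of the floor at which $(-1)^jf_n>0$.
\end{defn}

If $0,1,\ldots,n$ have witnesses in order from left to right, then $F_n$ has $n$ distinct zeros in $K$. Away from the vertices, witnesses are easy to find.

\begin{lem} \label{lem:sides}
Fix $\delta>0$. For large $n$, the point $\tau_j$ is a witness for $j$ whenever $j/2n$ is at distance at least $\delta$ from the real part of every vertex.
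\end{lem}
\begin{proof}
Let $\tau=x+iy$ lie in the corresponding compact part of the floor. By Lemma \ref{lem:polygon}(a), the highest points of $\Gamma\tau$ modulo $\bZ$ are $\tau$ and $\iota\tau$, each coming from one coset. By compactness, the others are lower by a fixed amount. Proposition \ref{prop:approximation} gives $f_n(\tau)=2e^{2\pi ny}(\cos2\pi nx+o(1))$.
\end{proof}

Given a vertex with real part $x_0$, we set $j_-=\lfloor2n(x_0-\delta)\rfloor$ and $j_+=\lceil2n(x_0+\delta)\rceil$. In each of the local statements below, $\delta$ is first fixed sufficiently small, and $n$ is then taken sufficiently large. Replacing $f(\tau)$ by $-f(\tau+1/2)$ reflects $P$ and replaces $F_n(X)$ by $(-1)^nF_n(-X)$. Among outer vertices, we therefore only need to treat the one with $x_0=0$.

For an integer $m\ge2$, let $\omega=e(1/m)$ and $E_m(T)=\sum_{k\ge0}T^k/(mk)!$, so that
\[ \sum_{k=0}^{m-1}\exp(\omega^k\zeta)=mE_m(\zeta^m). \]
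We use the classical theorem that \emph{all zeros of $E_m$ are negative and simple} (P\'olya \cite{P21}; see also \cite{OP97}). We also need the well-known count of these zeros.

\begin{lem} \label{lem:ML}
For every large integer $J$, the function $E_m$ has exactly $J$ zeros in $(-T_J,0)$, where $T_J=(J\pi/\sin(\pi/m))^m$.
\end{lem}
\begin{proof}
For $m=2$, we have $E_2(-t^2)=\cos t$. For $m\ge3$, consider the vertical segment with endpoints $J\pi\cot(\pi/m)\pm iJ\pi$. Its image under $\zeta\mapsto\zeta^m$ is a Jordan curve around 0 that meets the negative axis only at $-T_J$. On the lower half of the segment, write $\Im\zeta=-J\pi+t$. Then, as $J\to\infty$,
\[ mE_m(\zeta^m)=e^\zeta\left(1+e^{i(\omega-1)t}+o(1)\right) \]
uniformly. Since $\Re(i(\omega-1))<0$, the real part of $1+e^{i(\omega-1)t}$ has a positive lower bound for $t\ge0$. The upper half is symmetric. The argument of $E_m$ therefore increases by $2\pi J$ along the curve.
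\end{proof}

\begin{prop} \label{prop:elliptic}
Let $v\in\fH$ be a vertex of $P$.
\begin{enumerate}
\item If $v$ is inner, then the indices $j_-<j<j_+$ have witnesses, in order, between $\tau_{j_-}$ and $\tau_{j_+}$.
\item If $\Re v=0$, then the indices $0\le j<j_+$ have witnesses, in order, to the left of $\tau_{j_+}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi/m$ be the angle at $v$. We use the coordinate $u=2\Im v\cdot(\tau-v)/(\tau-\bar v)$. The stabilizer $\Gamma_v$ is generated by $u\mapsto\omega u$, the polygon is a sector near $u=0$, and the upward direction is the positive axis. We have
\[ e(-n\tau)=e(-nv)\exp\left(2\pi n(u+O(u^2))\right). \]
Put $A(\tau)=\sum_{\gamma\in\Gamma_v}e(-n\gamma\tau)$. Uniformly for bounded $nu$, we get
\begin{equation} \label{eq:ML-limit}
A(\tau)/e(-nv)=mE_m\left((2\pi nu)^m\right)+o(1).
\end{equation}

Suppose $v$ is inner. The positive axis is interior to the sector, so $|\arg u|$ is bounded there by a constant less than $\pi/m$. Thus, on a small sector $U=P\cap\{|u|\le\varepsilon\}$, we have $\Im\gamma\tau\le\Im\tau-c|u|$ for $1\ne\gamma\in\Gamma_v$. It follows that
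\begin{equation} \label{eq:one-term}
A(\tau)=e(-n\tau)\left(1+O(e^{-cn|u|})\right)\qquad\text{on }U.
\end{equation}
Since $u^m$ is never negative on $U$, P\'olya's theorem shows that the right side of \eqref{eq:ML-limit} is bounded away from zero for bounded $nu$. The two estimates together give $|A(\tau)|\ge c\,|e(-n\tau)|$ on all of $U$.

By Lemma \ref{lem:polygon}(a), the cosets that preserve the height of $v$ are represented by $\Gamma_v$ and $\iota s\Gamma_v$, where $s$ is any reflection in $W$ fixing $v$. If $s$ also fixes $\tau$, the second set contributes $\overline{A(\tau)}$ to the sum in Proposition \ref{prop:approximation}, because $s\Gamma_v=\Gamma_vs$. For small $\varepsilon$, the remaining cosets are lower by a fixed amount on $U$. Hence
\[ f_n=2\Re A+o(|A|)\qquad\text{on the floor in }U. \]

As $U$ is simply connected and $A$ has no zeros there, $A$ has a continuous argument $\Theta$ on $U$. The points $\tau_{j_\pm}$ lie in a connected set $U\cap\{|u|\ge c\}$. By \eqref{eq:one-term}, we may normalize $\Theta$ so that $\Theta=-2\pi n\Re\tau+o(1)$ on that set. Then $\Theta(\tau_{j_\pm})=-j_\pm\pi+o(1)$. We now move along the floor from $\tau_{j_-}$ to $\tau_{j_+}$. For each $j_-<j<j_+$, the first point at which $\Theta=-j\pi$ is a witness for $j$, and these points occur in order.

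Now suppose $\Re v=0$. Only $\Gamma_v$ preserves the height of $v$, so $f_n=A+o(|e(-n\tau)|)$ near $v$. The floor is the ray $\arg u=-\pi/m$. On it, $\omega u=\bar u$ corresponds to $\iota\tau$, and the other $m-2$ points of $\Gamma_v\tau$ are lower than $\tau$ by at least $c|u|$. Thus
\[ f_n(x+iy)=2e^{2\pi ny}\left(\cos2\pi nx+O(e^{-cn|u|})+o(1)\right). \]
For a large fixed $J$, it follows that $\tau_j$ is a witness for $j$ when $J\le j<j_+$. At $\tau_J$, we have $(2\pi nu)^m\to-T_J$. By Lemma \ref{lem:ML}, $E_m$ has $J$ simple zeros in $(-T_J,0)$, and $E_m(0)=1$. So \eqref{eq:ML-limit} provides witnesses for $0,\ldots,J-1$, in order, to the left of $\tau_J$.
\end{proof}

\section{Cusps} \label{sec:cusps}

At a cusp, the role of the Mittag-Leffler function is played by the power series
\[ B(Q)=\sum_{k=1}^\infty b(k)Q^k,\qquad b(x)=\sum_{l=1}^\infty\frac{\Lambda^lx^{l-1}}{l!\,(l-1)!}=\sqrt{\Lambda/x}\;I_1(2\sqrt{\Lambda x}), \]
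where $\Lambda$ is a large positive parameter. We write $Q=e^{-s}$ and $s=\rho-i\theta$. Expanding the exponential and applying the Lipschitz summation formula to each power gives
\[ \lim_{N\to\infty}\sum_{|j|\le N}\left(e^{\Lambda/(s+2\pi ij)}-1\right)=\frac\Lambda2+B(Q). \]
Suppose $\rho\ge1$ and $|\theta|\le\pi$. For $j\ge c\Lambda$, the terms indexed by $j$ and $-j$ have sum $O(\Lambda\rho/(\rho^2+j^2)+\Lambda^2/j^2)$. Hence, for any $N$ comparable to $\Lambda$,
\begin{equation} \label{eq:lipschitz}
B(Q)=\sum_{|j|\le N}e^{\Lambda/(s+2\pi ij)}+O(\Lambda).
\end{equation}
The asymptotic expansion of the Bessel function $I_1$, which may be differentiated, shows that as $\Lambda\to\infty$ we have, uniformly for $x\ge1$,
\begin{equation} \label{eq:bessel}
b(x)\asymp\Lambda(\Lambda x)^{-3/4}e^{2\sqrt{\Lambda x}},\qquad(\log b)'(x)\sim\Lambda^{1/2}x^{-1/2},\qquad(\log b)''(x)\sim-\tfrac12\Lambda^{1/2}x^{-3/2}.
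\end{equation}
We let $M(\rho)=\max_{k\ge1}b(k)e^{-k\rho}$ denote the maximal term of $B$.

\begin{lem} \label{lem:B}
Fix $\theta_0<\pi$. There are $a_0,c>0$ such that the following hold for large $\Lambda$, whenever $\rho\ge1$ and $|\theta|\le\theta_0$.
\begin{enumerate}
\item If $\Lambda/\rho^3\ge a_0$, then $|B(Q)e^{-\Lambda/s}-1|\le1/2$. For bounded $\rho$, the left side tends to zero uniformly as $\Lambda\to\infty$.
\item If $\Lambda/\rho^3\le a_0$, then $|B(Q)|\ge cM(\rho)$.
\end{enumerate}
In particular, $B(Q)\ne0$.
\end{lem}
\begin{proof}
Put $a=\Lambda/\rho^3$ and $\theta_j=\theta-2\pi j$. We have $\theta_j^2-\theta^2\ge4\pi(\pi-\theta_0)j^2$, so for $j\ne0$,
\[ \Re\frac\Lambda s-\Re\frac\Lambda{s+2\pi ij}=\frac{\Lambda\rho(\theta_j^2-\theta^2)}{(\rho^2+\theta^2)(\rho^2+\theta_j^2)}\ge c\min(aj^2,\Lambda/\rho). \]
By \eqref{eq:lipschitz},
\[ |B(Q)e^{-\Lambda/s}-1|\le\sum_{j\ne0}e^{-caj^2}+O(\Lambda e^{-c\Lambda/\rho}). \]
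When $a\ge1$, we have $\Lambda/\rho\ge\Lambda^{2/3}$. Claim (1) follows for a sufficiently large $a_0$, which we now fix.

If (2) fails, there is a sequence with $\Lambda\to\infty$ and $a\le a_0$ along which $B(Q)/M(\rho)\to0$. We may assume that $a\to a_*$ and $\theta\to\theta_*$. Let $k_0$ be the index of a maximal term. Put $t_l=b(k_0+l)e^{-(k_0+l)\rho}/M(\rho)$ when $k_0+l\ge1$, and $t_l=0$ otherwise. Then
\[ \frac{|B(Q)|}{M(\rho)}=\Big|\sum_{l\in\bZ}t_le^{il\theta}\Big|. \]
By \eqref{eq:bessel}, the sequence $(t_l)$ is log-concave, with maximum $t_0=1$.

Suppose $a_*>0$. Then $k_0\sim\Lambda/\rho^2\to\infty$, and for each fixed $l$ the second difference of $\log t_l$ tends to $-1/(2a_*)$. The first differences at the maximum are then bounded. Along a subsequence, $t_l\to p^{l^2}w^l$, with $0<p<1$ and $w>0$. Log-concavity gives uniform geometric decay of the tails, so the sum tends to $\sum_lp^{l^2}(we^{i\theta_*})^l$. By the Jacobi triple product, this vanishes only if $we^{i\theta_*}$ is negative, which is not the case.

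Suppose $a_*=0$. Then $k_0=O(1+\Lambda/\rho^2)$, so the second differences of $\log t_l$ tend to $-\infty$ for each fixed $l$ at which they are defined. Thus $t_{-1}t_1\to0$ and $\sum_{|l|\ge2}t_l\to0$. Along a subsequence, the sum tends to $1+we^{\pm i\theta_*}$ with $0\le w\le1$, which is again nonzero. In both cases we have a contradiction.
\end{proof}

Let $x_0$ be an inner cusp of $P$, and let $r_-$ and $r_+$ be the radii of the sides to its left and right. We define
\begin{equation} \label{eq:alpha}
\alpha=\frac{\pi r_+}{r_-+r_+},\qquad L=\frac1{r_-}+\frac1{r_+},\qquad s=\frac{2\pi i}{L(\tau-x_0)},\qquad\Lambda=\frac{4\pi^2n}L.
\end{equation}
Then $e(-n\tau)=e(-nx_0)e^{\Lambda/s}$. Near $x_0$, the polygon is the strip $\alpha-\pi\le\theta\le\alpha$, with the left side at $\theta=\alpha$. The stabilizer of $x_0$ in $\Gamma$ is generated by $s\mapsto s+2\pi i$.

If $x_0=0$ is an outer cusp, we use the same notation with $r_-=r_+$, so that $\alpha=\pi/2$. The polygon is then the strip $-\pi/2\le\theta\le0$, and the stabilizer is generated by $s\mapsto s+\pi i$. In both cases, we put
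\[ A(\tau)=e(-nx_0)B(Q),\qquad\rho_1=\tfrac32\sqrt\Lambda. \]

\begin{lem} \label{lem:cusp-approximation}
There are $\rho_0\ge1$ and $c>0$ such that for large $n$:
\begin{enumerate}
\item $f_n=2\Re A+O(e^{-c\sqrt n}|A|)$ on the part of the floor where $\rho_0\le\rho\le\rho_1$.
\item $B(Q)=b(1)Q\,(1+O(e^{-c\sqrt n}))$ where $\rho=\rho_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (2) follows from \eqref{eq:bessel}, since $2\sqrt k-3k/2$ equals $1/2$ for $k=1$, and is at most $-k/20$ for $k\ge2$.

For (1), consider the holomorphic function
\[ H(Q)=f_n-e(-nx_0)B(Q)-e(nx_0)B(e^{-2i\alpha}Q)=\sum_{k\ge0}h_kQ^k \]
on the unit disc. On the floor near $x_0$, it equals $f_n-2\Re A$. We claim that
\begin{equation} \label{eq:H}
H(Q)=O(n^2e^{\kappa\Lambda/\rho})\qquad\text{for }\rho\ge1,
\end{equation}
where $\kappa$ is the constant from Lemma \ref{lem:polygon}(b).

To see this, we split the sum in Proposition \ref{prop:approximation} according to the value of $\gamma x_0$. At an inner cusp, the cosets with $\gamma x_0\in x_0+\bZ$ give the terms $e(-nx_0)e^{\Lambda/(s+2\pi ij)}$. Those of height at least $1/n$ have $j=O(n)$, and the others are bounded. By \eqref{eq:lipschitz}, their contribution is $e(-nx_0)B(Q)+O(n)$. Reflection in the left side acts by $Q\mapsto e^{2i\alpha}\bar Q$, and its composite with $\iota$ lies in $\Gamma$. The cosets with $\gamma x_0\in-x_0+\bZ$ therefore contribute $e(nx_0)B(e^{-2i\alpha}Q)+O(n)$. At the outer cusp 0, the cosets with $\gamma x_0\in\bZ$ contribute $B(Q)+B(-Q)+O(n)$, which is the same total. Finally, $\tau$ lies on a horocycle at $x_0$ of diameter $2\pi/L\rho$. By Lemma \ref{lem:polygon}(b), each of the $O(n)$ remaining terms has absolute value at most $e^{\kappa\Lambda/\rho}$. This proves \eqref{eq:H}.

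Choose $\varepsilon>0$ with $\kappa<1-2\varepsilon^2$. Choose $\rho_0$ so large that $\rho_0^2/(\rho_0^2+\pi^2)>1-\varepsilon^2$, and that the horoball $\rho\ge\rho_0$ meets only the sides of $P$ ending at $x_0$. We apply Lemma \ref{lem:B} with $\theta_0=\max(\alpha,\pi-\alpha)$.

First suppose $\rho_0\le\rho\le\varepsilon\sqrt\Lambda$. We have $\Re(\Lambda/s)\ge(1-\varepsilon^2)\Lambda/\rho$. Taking $k=\lceil\Lambda/\rho^2\rceil$ in \eqref{eq:bessel}, we also have
\[ \log M(\rho)\ge\Lambda/\rho-\rho-O(\log n)\ge(1-\varepsilon^2)\Lambda/\rho-O(\log n). \]
In either case of Lemma \ref{lem:B}, we obtain $|H/A|\le n^Ce^{-\varepsilon^2\Lambda/\rho}\le n^Ce^{-\varepsilon\sqrt\Lambda}$.

Now suppose $\varepsilon\sqrt\Lambda\le\rho\le\rho_1$. Here Lemma \ref{lem:B}(2) applies, so $|A|\ge cM(\rho)$, and $M(\rho)\ge b(1)e^{-\rho_1}\ge ce^{\sqrt\Lambda/2}$. We estimate the coefficients of $H$ by Cauchy's inequality and \eqref{eq:H}. First, $h_0=O(n^2)$. For $1\le k\le4/\varepsilon^2$, the circle $-\log|Q|=\sqrt{\kappa\Lambda/k}$ gives
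\[ h_k=O(n^2e^{2\sqrt{\kappa\Lambda k}})=O(e^{-c\sqrt n}\,b(k)). \]
For $k>4/\varepsilon^2$, the circle $-\log|Q|=\varepsilon\sqrt\Lambda/2$ gives
\[ |h_k|e^{-k\rho}\le Cn^2\exp\left((2/\varepsilon-k\varepsilon/2)\sqrt\Lambda\right), \]
and these terms have sum $O(n^2)$. Thus $H=O(e^{-c\sqrt n}M(\rho)+n^2)$, which proves (1).
\end{proof}

\begin{defn} \label{defn:critical}
Let $x_0$ be an inner cusp of $P$, with value $z_0=f(x_0)$ and angle $\alpha$ as in \eqref{eq:alpha}. We say that $x_0$ is \emph{resonant} for $n$ if
\[ |\cos(\alpha-2\pi nx_0)|<1/n, \]
and that it is \emph{critical} for $n$ if it is resonant and
\[ F_n(z_0)\sin(\alpha-2\pi nx_0)<0. \]
\end{defn}

\begin{prop} \label{prop:cusp}
Let $x_0$ be a cusp on the floor of $P$.
\begin{enumerate}
\item If $x_0=0$, then the indices $0<j<j_+$ have witnesses, in order, to the left of $\tau_{j_+}$.
\item If $x_0$ is inner, then the indices $j_-<j<j_+$ have witnesses, in order, between $\tau_{j_-}$ and $\tau_{j_+}$, with at most one exception. If there is an exceptional index $j$, then $x_0$ lies between the witnesses for $j-1$ and $j+1$, and either $x_0$ is critical for $n$ or $F_n(z_0)=0$.
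\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:B}, $A$ has no zeros on the rectangle $\rho_0\le\rho\le\rho_1$, $\alpha-\pi\le\theta\le\alpha$. It has a continuous argument $\Theta$ there. By Lemma \ref{lem:B}(1), we may normalize it so that $\Theta=-2\pi n\Re\tau+o(1)$ for bounded $\rho$. In particular, $\Theta(\tau_{j_\pm})=-j_\pm\pi+o(1)$. On the edge $\rho=\rho_1$, Lemma \ref{lem:cusp-approximation}(2) gives
\begin{equation} \label{eq:edge}
\Theta=\theta-2\pi nx_0+2\pi l+O(e^{-c\sqrt n})
\end{equation}
for some integer $l$ independent of $\theta$.

If $x_0=0$, then $A$ is positive on the line $\theta=0$, so $\Theta=0$ there and $l=0$. Along the floor, $\Theta$ runs from $-\pi/2+o(1)$ at $\rho=\rho_1$ to $-j_+\pi+o(1)$ at $\tau_{j_+}$. By Lemma \ref{lem:cusp-approximation}(1), the first points at which $\Theta=-j\pi$ are the witnesses we need.

If $x_0$ is inner, we follow the floor from $\tau_{j_-}$ to the point $p_-$ where $\rho=\rho_1$, cross the edge $\rho=\rho_1$ to its other end $p_+$, and follow the floor to $\tau_{j_+}$. For each $j_-<j<j_+$, we mark the first point of this path at which $\Theta=-j\pi$. The marks occur in order, and those on the floor are witnesses. By \eqref{eq:edge}, at most two marks lie in the interior of the edge, and we must replace them.

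Suppose $x_0$ is not resonant. By \eqref{eq:edge}, the numbers $\cos\Theta(p_\pm)$ have opposite signs and absolute value at least $1/2n$. By Lemma \ref{lem:cusp-approximation}(1), they have the same signs as $f_n(p_\pm)$. A single mark on the edge can therefore be replaced by whichever of $p_\pm$ has the right sign. If the marks for $j$ and $j+1$ both lie on the edge, then $\Theta(p_-)=-j\pi+o(1)$, and we replace them by $p_-$ and $p_+$.

Suppose $x_0$ is resonant. Then $\Theta(p_-)$ is within $o(1)$ of an odd multiple of $\pi/2$, so at most one mark lies on the edge. If its index is $j$, then $\Theta(p_-)=-j\pi+\pi/2+o(1)$, and hence $\sin(\alpha-2\pi nx_0)=(-1)^j+o(1)$. The cusp $x_0$ itself is then a witness for $j$, unless it is critical or $F_n(z_0)=0$.
\end{proof}

We can now combine the local results.

\begin{thm} \label{thm:main}
Let $f$ be reflective. Let $k(n)$ be the number of inner cusps of $P$ that are critical for $n$, and let $k'\le2$ be the number of outer cusps. For all sufficiently large $n$, the following hold, where zeros are counted with multiplicity.
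\begin{enumerate}
\item $F_n$ has at most $2k(n)$ non-real zeros.
\item $F_n$ has at most $2k(n)+k'$ zeros outside the interval $K$.
\item If $P$ has no inner cusps, then all zeros of $F_n$ are real and simple.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\delta$ small enough for every vertex, and less than a third of the distance between the real parts of any two vertices. Lemma \ref{lem:sides} and Propositions \ref{prop:elliptic} and \ref{prop:cusp} give witnesses, in order, for the indices $0,\ldots,n$, with two kinds of omission.

First, we omit 0 or $n$ when the corresponding outer vertex is a cusp. Since $F_n$ is monic, it is positive far to the right of $K$ and has sign $(-1)^n$ far to the left. Such an omission costs one sign change in $K$, and none in $\bR$.

Second, we may omit one index $j$ at an inner cusp, which costs two sign changes. If the cusp is not critical, then $F_n(z_0)=0$. The point $z_0$ lies between the values of $f$ at the witnesses for $j-1$ and $j+1$, where $F_n$ has the same sign. So $F_n$ has at least two zeros between them, and nothing is lost.

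Counting sign changes gives all three claims.
\end{proof}

\begin{cor} \label{cor:equivalence}
For a Hauptmodul $f$ with real coefficients, the following are equivalent:
\begin{enumerate}
\item $f$ is reflective.
\item $f$ is real on the boundary of the Ford region.
\item The number of non-real zeros of $F_n$ is bounded.
\item The number of non-real zeros of $F_n$ is $o(n)$ along some sequence $n\to\infty$.
\end{enumerate}
When they hold, all but a bounded number of the zeros of $f_n$ in the Ford fundamental domain lie on its lower boundary.
\end{cor}
\begin{proof}
Combine Lemma \ref{lem:polygon} with Theorems \ref{thm:converse} and \ref{thm:main}.
\end{proof}

\section{Examples from Moonshine} \label{sec:examples}

Reflectivity means that complex conjugation fixes every elliptic point and cusp of the modular curve, so it can be checked without computing any zeros. We treat the two best-known families of Moonshine groups.

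\begin{cor}
Let $p$ be a prime dividing the order of the Monster, and let $f$ be a real Hauptmodul for $\Gamma_0(p)^+$. If $p\in\{2,3,5,7,13\}$, then for large $n$ the zeros of $F_n$ are real and simple, and lie in $K$. For the other ten primes, a positive proportion of the zeros are non-real for large $n$.
\end{cor}
\begin{proof}
There is only one cusp, so it suffices to decide when $f$ is reflective. For $p=2$ and $p=3$, there are two elliptic points, and they have different orders. Both are therefore fixed by conjugation.

Let $p\ge5$. The elliptic points of $\Gamma_0(p)$ of a given order, if any, form a pair that is exchanged by the Fricke involution. Their common image is fixed by conjugation. The remaining elliptic points come from the fixed points of the involution. These are the pairs $(E,\ker\sqrt{-p})$, one for each elliptic curve $E$ with $\sqrt{-p}\in\operatorname{End}(E)$. Such a point is fixed by conjugation exactly when $j(E)$ is real. Thus $f$ is reflective if and only if the class group of discriminant $-4p$ is killed by 2. (When $p\equiv3\bmod4$, the class group of discriminant $-p$ is a quotient of it.) By genus theory, this means $h(-4p)\le2$. For $p=5,7,13$ the class numbers are $2,1,2$. For $p=11,17,19,23,29,31,41,47,59,71$ they are $3,4,3,3,6,3,8,5,9,7$.
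\end{proof}

To test whether a cusp is critical, we use the generating function $\sum_{n\ge0}F_n(z)q^n=-q\frac{df}{dq}/(f-z)$. For an eta quotient $f=\prod_d\eta(d\tau)^{a_d}$, it gives
\begin{equation} \label{eq:eta}
F_n(0)=\sum_dd\,a_d\,\sigma(n/d),
\end{equation}
where $\sigma$ is the sum of divisors, taken to be zero on non-integers. We also note that if $f$ is reflective and is an odd function of $q$, then $P$ is symmetric about the line $\Re\tau=1/4$, and $f$ vanishes at the point of the floor on that line. If this point is a cusp, then $\alpha=\pi/2$, so it is critical for $n$ exactly when
\begin{equation} \label{eq:symmetric}
n\text{ is even}\qquad\text{and}\qquad(-1)^{n/2}F_n(0)<0.
\end{equation}

\begin{cor}
Suppose $\Gamma_0(N)$ has genus zero, and let $f$ be a real Hauptmodul for it. If $N$ divides 24, then all zeros of $F_n$ are real for large $n$. Otherwise, a positive proportion are non-real for large $n$.
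\end{cor}
\begin{proof}
For $N=5,7,10,13$, conjugation exchanges two elliptic points. For $N=9,16,18,25$, it exchanges the inequivalent cusps $\pm1/d$, with $d=3,4,3,5$ respectively. In the remaining cases $N=1,2,3,4,6,8,12$, it fixes all elliptic points and cusps. For $N\le4$, there are no inner cusps.

For $N=6,8,12$, the finite vertices of $P$ are the cusps
\[ \{0,\tfrac13,\tfrac12\},\qquad\{0,\tfrac14,\tfrac12\},\qquad\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12\}. \]
Indeed, the reflection in the geodesic joining Farey neighbors $a/b$ and $c/d$ has an integral matrix with lower left entry $2bd$. These polygons are therefore bounded by mirrors of $W$, and they have the correct area. At $1/6$ and $1/3$, the adjacent radii have ratio 2. There $\alpha-2\pi nx_0$ is a multiple of $\pi/3$, so these cusps are not resonant for $n\ge2$.

It remains to treat the cusp $1/4$. Adding a real constant to $f$ only translates the zeros, so we may use the odd Hauptmoduln
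\[ T_{8E}=\frac{\eta(4\tau)^{12}}{\eta(2\tau)^4\eta(8\tau)^8},\qquad T_{12I}=\frac{\eta(4\tau)^4\eta(6\tau)^2}{\eta(2\tau)^2\eta(12\tau)^4}. \]
Write $n=2^ku$ with $k\ge1$ and $u$ odd. For $N=8$, formula \eqref{eq:eta} gives $F_n(0)=-8\sigma(u)$ if $k=1$, and $F_n(0)=24\sigma(u)$ if $k\ge2$. For $N=12$, it gives $F_n(0)=4(2^k-3)\sigma(u')$, where $u'$ is the part of $u$ prime to 3. In both cases the sign is $(-1)^{n/2}$, so \eqref{eq:symmetric} never holds.
\end{proof}

Critical cusps do occur in Moonshine, and the bound in Theorem \ref{thm:main}(1) can be attained for all large $n$.

\begin{prop} \label{prop:12F}
The McKay-Thompson series
\[ f=T_{12F}=\left(\frac{\eta(4\tau)\eta(6\tau)}{\eta(2\tau)\eta(12\tau)}\right)^6=q^{-1}+6q+21q^3+\cdots \]
is reflective, and $F_n$ has a non-real zero for every positive multiple $n$ of 4. For large $n$, the number of non-real zeros is 2 if 4 divides $n$, and 0 otherwise.
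\end{prop}
\begin{proof}
We have $f(\tau)^2=g(2\tau)$, where $g=(\eta(2\tau)\eta(3\tau)/\eta(\tau)\eta(6\tau))^{12}$ is a Hauptmodul for the extension of $\Gamma_0(6)$ by its Fricke involution \cite{CN79}. The special values of $g$ are the cusp value 0 and the elliptic values $17\pm12\sqrt2$ (see \cite{B87}). Every special value of $f$ is a square root of one of these. So $f$ is reflective, and 0 is its only finite cusp value. Since $f$ is odd, this cusp is at $1/4$.

Let $G_k$ be the Faber polynomials of $g$. Then $F_{2k}(X)=G_k(X^2)$, and \eqref{eq:eta} gives
\[ G_k(0)=-12\sum_{d\mid k,\ \gcd(d,6)=1}d<0. \]
By \eqref{eq:symmetric}, the cusp is critical exactly when 4 divides $n$. For even $k$, the polynomial $G_k$ is monic of even degree and negative at 0, so it has a negative zero. Then $F_{2k}$ has a pair of purely imaginary zeros. Theorem \ref{thm:main} shows that there are no other non-real zeros for large $n$.
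\end{proof}

By deforming this example, we see that the restriction to large degree cannot be removed, even when the floor has no cusps.

\begin{prop} \label{prop:no-uniform}
For every $N$, there is a reflective Hauptmodul, for a group with only one cusp, such that $F_n$ has a non-real zero for every positive multiple $n\le N$ of 4.
\end{prop}
\begin{proof}
Start with the polygon of $T_{12F}$. Translate all sides to the right of the cusp $1/4$, including the vertical one, a small distance to the left, and then rescale to width $1/2$. The two tangent semicircles now cross, at an angle that increases continuously from 0, and the other angles are unchanged. For each large $m$, we can make the new angle equal to $\pi/m$. The rotation subgroup of the resulting reflection group has genus zero and one cusp. Its Hauptmodul $f^{(m)}=q^{-1}+O(q)$ has real coefficients and is reflective.

For a reflective Hauptmodul, $K$ is an interval. The Hauptmodul is therefore $\Phi'(0)(\Phi+1/\Phi)$ plus a constant, where $\Phi$ is the Riemann map from the domain $e(\cF)\cup\{0\}$ in the $q$-plane to the unit disc, with $\Phi(0)=0$ and $\Phi'(0)>0$. As $m\to\infty$, the floors converge uniformly to the floor for $T_{12F}$. By Carath\'eodory's kernel theorem, each coefficient of $f^{(m)}$ converges to the corresponding coefficient of $T_{12F}$. The same is then true for the coefficients of each Faber polynomial. Having a non-real zero is an open condition on monic polynomials of fixed degree, so the claim follows from Proposition \ref{prop:12F}.
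\end{proof}

\end{document}
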